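\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\It{{\widetilde I}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\tb{\mathrm{tb}}
\def\Int{\mathrm{int}\,}

\title[$C^0$-characterization of contact homeomorphisms]{$C^0$-characterization of contact homeomorphisms in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homeomorphism between contact three-manifolds preserves Eliashberg's shape invariant if and only if it is a $C^0$-limit of contact diffeomorphisms.
In dimension three, this removes the smoothness hypothesis from S.~M\"uller's $C^0$-characterization of contact embeddings, and answers his question on shape preserving homeomorphisms for both versions of the shape.
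Neither compactness nor tightness is assumed.
It follows that a local limit of contact embeddings is a global limit of contact diffeomorphisms.
We also show that closed sets of zero area are removable for contact homeomorphisms.
The main step is to prove that a contact structure is determined, up to a $C^0$-small diffeomorphism, by a locally finite family of small Legendrian unknots.
The question remains open in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction and main results} \label{sec:intro}
Let $(M, \xi)$ and $(M', \xi')$ be connected and cooriented contact three-manifolds without boundary.
They may be non-compact or overtwisted.
In this section, contact embeddings and diffeomorphisms preserve coorientation.

S.~M\"uller proved that a smooth embedding of a ball is contact if and only if it preserves the shape invariant, or the modified shape invariant \cite[Theorem~1.4]{Mu}.
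He observed that these conditions make sense for homeomorphisms, and that they hold for uniform limits of contact diffeomorphisms.
He left the converse as an open question \cite[Section~10]{Mu}.
Our main result answers it in dimension three.

\begin{thm} \label{thm:main}
For a homeomorphism $\varphi \colon M \to M'$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ preserves the shape invariant;
\item $\varphi$ preserves the modified shape invariant;
\item every point of $M$ has a neighborhood on which $\varphi$ is a uniform limit of contact embeddings;
\item for every metric $d'$ on $M'$ and every continuous function $\epsilon \colon M \to (0, \infty)$, there is a contact diffeomorphism $\psi \colon M \to M'$ with $d' (\psi (x), \varphi (x)) < \epsilon (x)$ for all $x \in M$.
\end{enumerate}
\end{thm}

The definitions are recalled in section~\ref{sec:shape}, and the proof is completed in section~\ref{sec:proofs}.
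We call a map with these properties a contact homeomorphism.
The first corollary is the three-dimensional case of M\"uller's theorem with no regularity assumption.

\begin{cor} \label{cor:embedding}
A continuous injective map from an open ball in standard contact $\R^3$ to $M'$ preserves the (modified) shape if and only if it is a uniform limit of contact embeddings.
\end{cor}

Conditions (1) and (2) require only inclusions of shapes, and condition (3) is local.
They nevertheless have the following consequences.

\begin{cor} \label{cor:global}
Suppose that a homeomorphism $\varphi \colon M \to M'$ satisfies one of (1), (2), and (3).
Then $(M, \xi)$ and $(M', \xi')$ are contact diffeomorphic, $\varphi^{-1}$ is a contact homeomorphism, and $\varphi$ identifies both shapes of every open set $U \subset M$ with those of $\varphi (U)$.
\end{cor}

In particular, a topological three-manifold with an atlas whose transition maps are local limits of contact embeddings carries at most one compatible smooth contact structure, up to contact diffeomorphism.
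The hypotheses can be weakened further.

\begin{thm} \label{thm:removable}
Let $\varphi \colon M \to M'$ be a homeomorphism, and $Z \subset M$ a closed set whose two-dimensional Hausdorff measure is zero.
If the restriction of $\varphi$ to $M \setminus Z$ is a contact homeomorphism onto its image, then $\varphi$ is a contact homeomorphism.
\end{thm}

Both theorems rest on a statement about smooth contact structures.
A \emph{Darboux ball} is an open set that is contact diffeomorphic to standard $\R^3$.
A \emph{maximal unknot} is a Legendrian knot that bounds an embedded disk and has Thurston--Bennequin invariant $\tb = -1$.
A \emph{core} of a solid torus is a knot in its interior that is isotopic there to the central circle.

\begin{thm} \label{thm:unknots}
Equip $M$ with a Riemannian metric such that every set of diameter at most $1$ lies in a Darboux ball, and let $0 < \epsilon < 1$.
There is a locally finite family of maximal unknots $K_i$ with tubular neighborhoods $N_i$, such that the union of $N_i$ and a spanning disk of $K_i$ has diameter less than $\epsilon$, and such that the following holds.

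Let $\eta$ be a coorientable contact structure that induces the same orientation as $\xi$.
Suppose that every set of diameter at most $1$ lies in a Darboux ball of $\eta$, and that every $N_i$ has a core that is a maximal unknot for $\eta$.
Then $\eta = g_* \xi$, as plane fields, for a diffeomorphism $g$ that moves every point by less than $\epsilon$.
\end{thm}

The contact shape invariants were introduced by Y.~Eliashberg \cite{El91}, and were used to prove $C^0$-rigidity of contact diffeomorphisms and embeddings in \cite{MS, Mu}.
Later work has concentrated on properties of maps that are already known to be limits.
G.~Dimitroglou Rizell and M.~Sullivan showed that a smooth image of a Legendrian under such a map is Legendrian \cite{DS1, DS2}; see also \cite{Us, St}.
B.~Serraille and M.~Stoki\'c showed that such maps preserve characteristic foliations of surfaces with smooth image \cite{SS}.
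Theorem~\ref{thm:main} goes in the opposite direction, since it produces the approximating diffeomorphisms.
To our knowledge, even the implication from (3) to (4) is new.
Local limits were considered in the symplectic setting by L.~Buhovsky and E.~Opshtein \cite{BO}.

The use of Thurston--Bennequin invariants of cores of thin solid tori to detect $C^0$-rigidity goes back to \cite{DS1}.
Comparing contact structures first near a Legendrian graph, then near disks, and finally on balls is a standard method, see \cite{Gi02, CGH, FMP}.
The difficulty here is that the shape only provides tori, and hence knots, with no control of their parametrizations or of how they intersect.
We have to recover a fine graph from these knots, and to keep every isotopy $C^0$-small.

Sections~\ref{sec:shape} and \ref{sec:convex} collect the known results that we use.
Section~\ref{sec:knots} extracts maximal unknots from the shape.
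Section~\ref{sec:graphs} constructs a suitable Legendrian graph, and section~\ref{sec:unknots} proves Theorem~\ref{thm:unknots}.
The other results stated above are proved in section~\ref{sec:proofs}.
We do not settle the question in higher dimensions or in the symplectic case; section~\ref{sec:higher} contains a partial result for the latter.

\section{The contact shape invariants} \label{sec:shape}
We follow \cite{El91, Mu}.
Write $\xi = \ker \alpha$, let $L$ be a closed connected surface, and let $\tau \colon H^1 (M, \R) \to H^1 (L, \R)$ be a homomorphism.
An embedding $\iota \colon L \to M$ is \emph{pre-Lagrangian} if $f \, \iota^* \alpha$ is closed and nowhere zero for some positive function $f$.
We call the ray spanned by $[f \, \iota^* \alpha]$ a \emph{period} of $\iota$.

\begin{dfn}
The \emph{shape} $I_C (M, L, \tau)$ is the set of rays in $H^1 (L, \R)$ spanned by the classes $[\jmath^* (t \alpha)]$, where $\jmath$ is a Lagrangian embedding of $L$ into $(M \times \R_+, d (t \alpha))$ with $\jmath^* = \tau$.
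The \emph{modified shape} $\It_C (M, L, \tau)$ is the set of periods of pre-Lagrangian embeddings $\iota$ with $\iota^* = \tau$.

A continuous injective map $\varphi \colon M \to M'$ \emph{preserves shape} if
\[ I_C (U, L, \tau) \subset I_C (V, L, \tau \circ \varphi^*) \]
for all $L$ and $\tau$ and all open sets $U$ and $V$ such that $\overline U$ is compact and $\varphi (\overline U) \subset V$.
It \emph{preserves the modified shape} if the same holds for $\It_C$. \qed
\end{dfn}

We have $\It_C \subset I_C$, because $(\iota, f)$ is a Lagrangian embedding.
Identify the unit cotangent bundle of $T^2$ with $T^2 \times S^1$, and $S^1$ with the set of rays in $H^1 (T^2, \R)$.
The next result is a consequence of Gromov's theorem that an exact Lagrangian in a cotangent bundle meets the zero section.

\begin{pro}[{\cite{El91}, \cite[Section~5]{Mu}}] \label{pro:model}
If $A \subset S^1$ is an open arc, and $\tau$ is induced by the inclusion of a torus $T^2 \times a$, then $I_C (T^2 \times A, T^2, \tau) = A$.
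\end{pro}

Every non-empty open subset of $M$ contains a copy of $T^2 \times A$ for some short arc $A$ \cite[Section~4]{Mu}.
We shall use only the following weak form of shape preservation.

\begin{dfn}
A homeomorphism $\varphi$ \emph{respects} a pre-Lagrangian torus $\iota \colon T^2 \to M$ if every period of $\iota$ belongs to $I_C (V, T^2, (\varphi \circ \iota)^*)$ for every open neighborhood $V$ of $\varphi (\iota (T^2))$. \qed
\end{dfn}

\begin{lem} \label{lem:easy}
If $\varphi$ preserves the shape or the modified shape, then it respects all pre-Lagrangian tori.
If $\varphi$ is a limit of contact embeddings, uniformly on compact sets, then $I_C (U, L, \tau) \subset I_C (\varphi (U), L, \tau \circ \varphi^*)$ for every open set $U$, and the same holds for $\It_C$.
In particular, $\varphi$ then preserves both shapes.
\end{lem}

\begin{proof}
For the first claim, choose a small neighborhood $U$ of the torus and use $\It_C \subset I_C$.
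For the second, an element of either shape of $U$ is represented by an embedding that lies over a compact set $E \subset U$.
A contact embedding close to $\varphi$ maps $E$ into $\varphi (U)$, and its restriction to $E$ is homotopic there to that of $\varphi$.
Compose with this contact embedding, or with its lift to the symplectizations.
\end{proof}

\section{Convex surfaces} \label{sec:convex}
From now on, an equality of contact structures means an equality of plane fields.
A surface is \emph{convex} if it is transverse to a contact vector field.
Its \emph{dividing set} $\Gamma$ is the multicurve along which that vector field lies in the contact planes.

Near a Legendrian knot $m$ there are coordinates $(\theta, s, t)$, with $\theta \in \R / 2 \pi \Z$, in which $m = \{ s = t = 0 \}$ and the contact structure is
\begin{equation} \label{eq:collar}
\ker (\cos \theta \, ds - \sin \theta \, dt).
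\end{equation}
A surface is \emph{standard} along $m$ if it equals $\{ t = 0 \}$ or $\{ t = 0, \, s \ge 0 \}$ in some such coordinates.
The contact planes then twist $-1$ times relative to the surface.
Conversely, a surface with twisting $-1$ can be made standard by an isotopy near $m$ that fixes $m$.
We always take the transverse contact vector field to be $\partial_t$ near $m$, so that $\Gamma$ is given there by $\theta \in \{ 0, \pi \}$.
Thus convex surfaces can be glued along standard boundaries, and so can their dividing sets.
Note that the circles $\{ s = \mathrm{const}, \, t = 0 \}$ are Legendrian, that $\{ s = 0, \, t \le 0 \}$ is also standard, and that the rotation $\theta \mapsto \theta + \pi$ preserves the plane field \eqref{eq:collar}.

\begin{thm}[{\cite{Gi91}, \cite[Section~3]{Ho}}] \label{thm:convex}
Let $S$ be a compact connected orientable surface with standard, possibly empty, boundary.
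\begin{enumerate}
\item $S$ becomes convex after a $C^\infty$-small perturbation supported away from $\partial S$.
\item If $S$ is convex, is not a sphere, and has a tight neighborhood, then no closed component of $\Gamma$ is contractible.
\item Let $S$ be convex, and let $c \subset \Int S$ be a simple closed curve transverse to $\Gamma$ such that the closure of every component of $S \setminus (\Gamma \cup c)$ meets $\Gamma$.
After an isotopy of $S$, supported in any given neighborhood of $\Int S$, the curve $c$ is Legendrian with twisting $- \frac 1 2 \# (c \cap \Gamma)$ relative to $S$.
\item Let $\zeta_0$ and $\zeta_1$ be coorientable contact structures that agree near $\partial S \ne \emptyset$.
Suppose that $S$ is convex for both, with dividing sets that are isotopic relative to a neighborhood of $\partial S$.
Then $g^* \zeta_1 = \zeta_0$ near $S$, for a diffeomorphism $g$ with compact support in any given neighborhood of $\Int S$.
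\end{enumerate}
\end{thm}

\begin{thm}[\cite{El92}] \label{thm:ball}
Two tight contact structures on a closed three-ball that agree near its boundary differ by a diffeomorphism that is the identity near the boundary.
\end{thm}

Darboux balls are tight, that is, every Legendrian unknot in them has $\tb \le -1$ \cite{Be}.

\begin{lem} \label{lem:pants}
Let $S$ be a convex surface with standard boundary in a Darboux ball.
If $S$ is a disk, then $\Gamma$ is a single arc.
If $S$ is a pair of pants bounded by maximal unknots, then $\Gamma$ consists of three arcs, one joining each pair of boundary components.
\end{lem}

\begin{proof}
Each boundary component contains two endpoints of $\Gamma$, so the first claim follows from Theorem~\ref{thm:convex}~(2).
Let $S$ be a pair of pants.
Along each boundary component $m$, the framing given by $S$ is the Seifert framing, since the twisting and $\tb$ both equal $-1$.
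Suppose that an arc of $\Gamma$ cuts off a half-disk along $m$.
Then some curve parallel to $m$ is disjoint from $\Gamma$, and it can be chosen to enclose only this arc.
Theorem~\ref{thm:convex}~(3) turns it into a Legendrian unknot with $\tb = 0$, which is impossible.

A boundary parallel closed component of $\Gamma$ would force such a half-disk.
So would an arc that joins one boundary component to itself and separates the other two.
Hence $\Gamma$ consists of arcs that join different boundary components, and counting endpoints finishes the proof.
\end{proof}

Let $X$ be an unknotted solid torus in the standard contact sphere $S^3$, with meridian $\mu$ and Seifert longitude $\lambda$.
These are oriented so that $\lambda + n \mu$ is the longitude with framing $n$.
On a torus parallel to $\partial X$, the line spanned by $x \mu + y \lambda$ has \emph{slope} $x / y$.
The dividing set of a convex torus of this kind consists of an even number of parallel curves, and we call their slope the slope of the torus.
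Two rational slopes are \emph{Farey neighbors} if their primitive classes form a basis of the integral homology.

\begin{thm}[{\cite{Gi00}, \cite[Sections~4 and 5]{Ho}}] \label{thm:tori}
Suppose that $\partial X$ is convex with slope $s$.
\begin{enumerate}
\item We have $- \infty < s < 0$.
The slopes of the convex tori parallel to $\partial X$ in $\Int X$ are exactly the rational numbers in $(- \infty, s]$.
Those in $S^3 \setminus X$ are exactly the rational numbers in $[s, 0)$.
Each is attained by a torus with two dividing curves.
\item Let $W$ be the layer between two disjoint convex tori parallel to $\partial X$, with two dividing curves each, whose slopes $u < v$ are Farey neighbors.
For every $\kappa > 0$ there is a contact embedding $W \to T^2 \times A$ that is a homotopy equivalence, where $A$ is an arc such that, under the induced identification of homology, the kernel of every class in $A$ has slope in $(u - \kappa, v + \kappa)$.
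\end{enumerate}
\end{thm}

Part (2) is the standard model for a basic slice; the layer $W$ is minimally twisting by part (1).

\begin{cor} \label{cor:core}
$X$ has a core that is a maximal unknot if and only if $s \ge -1$.
\end{cor}

\begin{proof}
A standard neighborhood of such a core has convex boundary of slope $-1$.
Conversely, if $s \ge -1$, then $\Int X$ contains a convex torus of slope $-1$.
Apply Theorem~\ref{thm:convex}~(3) to a curve parallel to its dividing set.
\end{proof}

Finally, we use the theorem of Moise and Munkres \cite{Mo, Mun}: a homeomorphism between smooth three-manifolds without boundary can be approximated by a diffeomorphism to within any positive continuous function.

\section{Shape and Legendrian unknots} \label{sec:knots}
An element of the shape is represented by a Lagrangian torus in the symplectization, which need not project to an embedded surface.
We therefore use it only to bound the slopes of nearby convex tori.

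\begin{pro} \label{pro:knot}
Let $K \subset (M, \xi)$ be a maximal unknot with tubular neighborhood $N$.
There is a number $\rho > 0$ with the following property.
Let $\eta$ be a cooriented contact structure on $M$ such that $N$ is an unknotted solid torus in a Darboux ball of $\eta$.
Let $h \colon (M, \xi) \to (M, \eta)$ be a homeomorphism that moves the points of $N$ by less than $\rho$ and respects all pre-Lagrangian tori in $N$.
Then $\eta$ and $\xi$ induce the same orientation, and $N$ has a core that is a maximal unknot for $\eta$.
\end{pro}

\begin{proof}
After shrinking $N$, we may assume that $N = \R / \Z \times D$ and $\xi = \ker (dz - p \, dq)$, where $q \in \R / \Z$ and $D$ is the disk of radius $3$ about the origin of the $(p, z)$-plane.
The longitude $\ell = \R / \Z \times \mathrm{pt}$ represents the contact framing of $K$.
Let $\gamma_j$, $j \ge 1$, be the circle of radius $r_j = j / (j + 1)$ about $w = (-1, 0)$, and put $T_j = \R / \Z \times \gamma_j$.
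On $T_j$ we have $p < 0$, and $dq - dz / p$ restricts to a closed nowhere vanishing form.
Thus $T_j$ is pre-Lagrangian.
The class $a_j$ of this form satisfies
\[ a_j (\ell) = 1, \qquad a_j (\gamma_j) = \int_0^{2 \pi} \frac{r_j \cos t}{1 - r_j \cos t} \, dt = 2 \pi \Big( \frac{1}{\sqrt{1 - r_j^2}} - 1 \Big) \longrightarrow \infty. \]
Hence the kernel of $a_j$ converges to the line spanned by $\ell$.

Put $Y = \Int N \setminus (\R / \Z \times w)$, and let $E \subset Y$ be the product of $\R / \Z$ with the closed annulus about $w$ of radii $1/3$ and $1$.
Choose $\rho$ so small that $h (E) \subset Y$ and $h |_E$ is homotopic in $Y$ to the inclusion.
Choose disjoint open shells $U_j \subset E$ around the tori $T_j$, and put $V_j = h (U_j)$.
We regard the Darboux ball of $\eta$ as a subset of $S^3$, and measure slopes with the orientation of $\eta$.

For odd $j$, approximating $h$ by a diffeomorphism gives a smooth torus $\Sigma_j \subset V_j$ that is homotopic in $V_j$ to $h |_{T_j}$.
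We make it convex for $\eta$, and denote its slope by $s_j$.
The inclusion of $\Sigma_j$ into $Y \cong T^2 \times \R$ is a homotopy equivalence, so $\Sigma_j$ is parallel to $\partial N$ \cite{Wa}.
Intersection numbers with $h$-images of radial arcs in $E$ show that the sets $V_i$ with $i < j$ lie on one side of $\Sigma_j$, and those with $i > j$ on the other.
Thus the tori $\Sigma_j$ are nested monotonically, and for even $j$ the set $V_j$ lies between $\Sigma_{j - 1}$ and $\Sigma_{j + 1}$.

The compact set $h (E)$ lies between two convex tori in $Y$ that are parallel to $\partial N$.
Let $s_-$ be the slope of the inner one and $s_+$ that of the outer one.
By Theorem~\ref{thm:tori}~(1), the sequence $s_j$ is monotone, and it converges to a number $s \in [s_-, s_+] \subset (- \infty, 0)$.

We claim that $\ell$ has slope $s$.
Given $\kappa > 0$, choose negative Farey neighbors $u < v$ within $\kappa$ of $s$ such that $s_j \in [u, v]$ for all large $j$.
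If $s$ is irrational, take consecutive convergents of its continued fraction.
If $s$ is rational, take $s$ as one endpoint, which is possible because the sequence is monotone.
Let $j$ be large and even.
By Theorem~\ref{thm:tori}~(1), there is a convex torus of slope $u$ inside both $\Sigma_{j \pm 1}$, and one of slope $v$ outside both, each with two dividing curves.
The layer $W \subset S^3$ between them contains $V_j$, and it embeds into $T^2 \times A$ as in Theorem~\ref{thm:tori}~(2).

Since $h$ respects $T_j$, there is a Lagrangian torus in $V_j \times \R_+$ that induces the same map on first cohomology as $h |_{T_j}$, and on which the Liouville form represents a positive multiple of $a_j$.
The map $h |_{T_j} \colon T_j \to W$ is a homotopy equivalence.
By Proposition~\ref{pro:model}, the ray of $a_j$ therefore lies in $A$, and the kernel of $a_j$ has slope in $(u - \kappa, v + \kappa)$.
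Letting $j \to \infty$ and then $\kappa \to 0$ proves the claim.

Since $\tb (K) = -1$, the slope of $\ell$ is $-1$ if the two orientations agree, and $+1$ if they do not.
But $s < 0$, so they agree and $s = -1$.
Hence $s_+ \ge -1$, and Corollary~\ref{cor:core} provides the required core.
\end{proof}

\section{Fine Legendrian graphs} \label{sec:graphs}
In this section and the next, fix a metric as in Theorem~\ref{thm:unknots} and a number $\delta > 0$.
A set is \emph{small} if its diameter is at most $c \delta$, and a diffeomorphism is \emph{small} if it moves points by at most $c \delta$.
Here $c$ is a universal constant, which is increased a bounded number of times.
A locally finite product of diffeomorphisms with disjoint small supports is small.
We take $\delta$ so small that the final value of $c \delta$ is less than $\epsilon / 10$.
All families of curves, surfaces, and balls below are locally finite.

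A \emph{Legendrian graph} $G$ is a locally finite union of embedded Legendrian arcs that meet only at their endpoints, and leave these in distinct directions.
A \emph{ribbon} of $G$ is a thin surface that retracts onto $G$ and is tangent to $\xi$ along $G$.
Thickening it gives a regular neighborhood $H$ of $G$, and the boundary of the ribbon becomes a multicurve $\Gamma_G \subset \partial H$.
The pair $(H, \Gamma_G)$ is well-defined up to isotopies near the vertices and edges.
The ribbon induces the contact framing on every cycle of $G$.

\begin{thm}[Giroux \cite{Gi02}] \label{thm:cells}
There is a trivalent Legendrian graph $G_0$ with small edges and regular neighborhood $H_0$, and a family of disjoint small disks $D_F$, properly embedded in $M \setminus \Int H_0$, such that each $\partial D_F$ meets $\Gamma_{G_0}$ transversely in two points, and the disks cut $M \setminus \Int H_0$ into small balls.
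\end{thm}

This is a contact cell decomposition; see also \cite[Section~4]{Et} and \cite{LV}.
It is usually stated for closed manifolds and without reference to size, so we recall why the construction gives the form above.
It starts from a triangulation, which we take to have simplices of diameter less than $\delta$.
The one-skeleton is made Legendrian by a $C^0$-small isotopy.
Each two-cell is made convex, and is then subdivided by Legendrian arcs that separate its dividing arcs.
Each of these changes takes place in an arbitrarily small neighborhood of one cell, and together they give everything except trivalence.
In a Darboux chart at a vertex, the graph is the lift of a star in the $(x, y)$-plane.
Replace the center of the star by a planar trivalent tree, correct the integrals of $y \, dx$ along the outgoing edges, and lift again.
This changes $(H, \Gamma_G)$ only by an isotopy near the vertex.

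We now add edges in order to have many cycles that are maximal unknots.
The model below is one of the Legendrian theta graphs studied in \cite{OP}.

\begin{lem} \label{lem:theta}
$G_0$ is contained in a trivalent Legendrian graph $G$ with small edges and the following property.
Each edge $e$ of $G_0$ is one of the three paths of a small subgraph $\Theta_e \subset G$ homeomorphic to the letter theta, and all three cycles of $\Theta_e$ are piecewise smooth maximal unknots with small spanning disks.
\end{lem}

\begin{proof}
The half circles $t \mapsto (\cos t, e^{i \beta} \sin t)$, $0 \le t \le \pi$, are Legendrian in $S^3 \subset \mathbb C^2$.
Let $\Theta$ be the union of three of them.
Varying $\beta$ deforms each cycle of $\Theta$, through piecewise smooth Legendrian knots, to a Legendrian great circle.
So the three cycles are maximal unknots.

Let $B$ be a small connected open neighborhood of $e$.
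Using a Darboux chart and a contact dilation, place a copy of $\Theta$ in $B$, together with spanning disks of its cycles.
Any two Legendrian arcs in a connected contact manifold are contact isotopic, so we may assume that one edge of $\Theta$ is $e$.
Near an endpoint of $e$, both $\Theta$ and $G_0$ are lifts of planar stars with three arms, one of which they share.
Deform the other two arms of $\Theta$ until they start along the other two arms of $G_0$, matched in cyclic order.
After correcting the integrals of $y \, dx$ farther out, this lifts to an isotopy of the Legendrian graph $\Theta$.

Each of the other two edges of $\Theta$ now consists of two short segments of $G_0$ and a Legendrian arc between them.
Do this for every $e$.
After a small generic Legendrian perturbation, the new arcs have distinct endpoints in the interiors of edges of $G_0$, leave $G_0$ in new directions, and are otherwise disjoint from $G_0$ and from each other.
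Let $G$ be their union with $G_0$.
\end{proof}

Let $H$ be a thin regular neighborhood of $G$.
For each edge $a$ of $G$, choose a meridian disk $D_a \subset H$ with boundary $m_a$.
The meridians $m_a$ cut $\partial H$ into small pairs of pants.
Call a multicurve on $\partial H$ \emph{simple} if it meets each pair of pants in three arcs, one joining each pair of boundary components.
For example, $\Gamma_G$ is simple.

Such a system of three arcs is unique up to isotopy if its endpoints may move.
So every simple multicurve $\Gamma$ can be made to agree with $\Gamma_G$ outside annuli around the meridians, by an isotopy that preserves each pair of pants.
In the annulus around $m_a$, the two strands of $\Gamma$ then differ from those of $\Gamma_G$ by $n_a \in \frac 1 2 \Z$ right-handed twists.

Let $G'$ be a cycle of $G$ or the subgraph $G_0$.
Cut $H$ just before the disks $D_a$ with $a \not\subset G'$, and keep the part that contains $G'$.
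After smoothing, this is a regular neighborhood $H (G')$ of $G'$.
Its boundary consists of the pairs of pants at the vertices of $G'$, together with disks that we call \emph{caps}.
A simple multicurve $\Gamma$ determines a multicurve $\Gamma (G')$ on $\partial H (G')$, by joining its two endpoints on the boundary of each cap by an arc.
We identify $H (G_0)$ with $H_0$, so that $\Gamma_G (G_0) = \Gamma_{G_0}$.
For every edge $e$ of $G_0$, select one of the meridians $m_a$ with $a \subset e$ and call it $m_e$.

\begin{lem} \label{lem:twists}
Let $\Gamma$ be simple, and suppose that $\Gamma (C)$ has slope $-1$ for every cycle $C$ of every $\Theta_e$.
Then $\Gamma (G_0)$ is isotopic to $\Gamma_{G_0}$ by an isotopy that preserves all the meridians $m_e$.
\end{lem}

\begin{proof}
For a path or cycle $P$ in $G$, put $n (P) = \sum_{a \subset P} n_a$.
Twisting along the boundary of a cap has no effect up to isotopy, and twists along parallel meridians add up.
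The curves $\Gamma_G (C)$ have slope $\tb (C) = -1$.
A right-handed twist along any meridian of $H (C)$ changes the slope by the same amount, which is $1$ or $-1$.
The hypothesis therefore says that $n (C) = 0$.
If $e$, $P$, and $P'$ are the three paths of $\Theta_e$, then
\[ n (e) + n (P) = n (e) + n (P') = n (P) + n (P') = 0, \]
and so $n (e) = 0$.
But $\Gamma (G_0)$ is obtained from $\Gamma_{G_0}$ by $n (e)$ twists along each $m_e$.
\end{proof}

\section{Contact structures with common unknots} \label{sec:unknots}
The isotopies in Theorem~\ref{thm:convex} may move points a long way along the surface.
We therefore apply that theorem only to small surfaces with Legendrian boundary.

In this section, contact structures are coorientable, and each small set lies in one of their Darboux balls.
This holds for $\xi$ and $\eta$ in Theorem~\ref{thm:unknots}, and for their pull-backs by small diffeomorphisms.
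When a surface has been made convex by a perturbation, we may keep the original surface and pull back the contact structure instead.

\begin{lem} \label{lem:filling}
Let $Q \subset M$ be a closed subset that is a three-dimensional submanifold with boundary, and let $\zeta_0$ and $\zeta_1$ be contact structures that agree near $\partial Q$.
Suppose that $Q$ is cut into small balls by disjoint small properly embedded disks with standard Legendrian boundaries.
Then $g^* \zeta_1 = \zeta_0$ near $Q$ for a small diffeomorphism $g$ supported in $\Int Q$.
\end{lem}

\begin{proof}
Perturb the disks to be convex for $\zeta_0$, and pull back $\zeta_1$ so that they are convex for it too.
By Lemma~\ref{lem:pants}, both dividing sets on each disk are single arcs.
By Theorem~\ref{thm:convex}~(4), applied in disjoint thin neighborhoods of the disks, we may assume that the two structures agree near the disks.
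They now agree outside a family of disjoint small closed balls in $\Int Q$, and near the boundaries of these balls, as far as $Q$ is concerned.
Apply Theorem~\ref{thm:ball} to each ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknots}]
We use the graphs $G_0 \subset G$ and the notation of section~\ref{sec:graphs}.

\emph{Step 1: the unknots.}
A Legendrian arc has arbitrarily small meridians that are maximal unknots.
After an isotopy of $(H, \Gamma_G)$ near the midpoints of the edges, we may therefore assume that each $m_a$ is a maximal unknot, and that $\partial H = \{ t = 0 \}$ and $D_a = \{ s = 0, \, t \le 0 \}$ near $m_a$ in the coordinates \eqref{eq:collar}.
Choose disjoint thin tubular neighborhoods $N_a$ of the meridians that miss $G$.

For each cycle $C$ of each $\Theta_e$, round the corners of $C$ to obtain a smooth maximal unknot.
Choose a thin tubular neighborhood $N_C \subset \Int H$ of it that is disjoint from all $N_a$, and from all disks $D_a$ with $a \not\subset C$.
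A core of $N_C$ is then a core of $H (C)$.
The solid tori $N_a$ and $N_C$ form the family in the theorem.

Let $\eta$ satisfy the hypotheses.
We shall pull back $\xi$ and $\eta$ by small diffeomorphisms, a bounded number of times, until they are equal.

\emph{Step 2: the meridians.}
The knot $m_a$ and the given core of $N_a$ are isotopic in $N_a$, and the isotopy matches their contact framings for $\xi$ and $\eta$.
By the Legendrian neighborhood theorem, we can pull back $\eta$ by a diffeomorphism supported in the tubes $N_a$ so that $\eta = \xi$ near every $m_a$.
This does not affect the tubes $N_C$.

\emph{Step 3: the dividing sets.}
Let $\zeta$ be either $\xi$ or $\eta$.
By Theorem~\ref{thm:convex}~(1), after a pull-back supported away from the meridians and from the tubes $N_C$, every pair of pants in $\partial H$ is convex for $\zeta$.
By Lemma~\ref{lem:pants}, their dividing sets form a simple multicurve $\Gamma^\zeta$.

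To construct $H (G')$, attach the caps along circles $\{ s = \pm s_a, \, t = 0 \}$, with $s_a > 0$ so small that both structures are given by \eqref{eq:collar} there.
Let each cap continue the surface $\{ t = 0 \}$ for a short distance before it closes up parallel to $D_a$.
The caps then have standard boundaries.
After a perturbation they are convex, with one dividing arc each, so $\partial H (G')$ becomes convex with dividing set $\Gamma^\zeta (G')$.

Let $C$ be a cycle of some $\Theta_e$.
Then $H (C)$ is an unknotted solid torus in a Darboux ball of $\zeta$.
The dividing set of its boundary has an even number of parallel components and meets a meridian twice, so its slope is an integer.
This integer is negative by Theorem~\ref{thm:tori}~(1).
It is at least $-1$ by Corollary~\ref{cor:core}, because $N_C$ has a core that is a maximal unknot for $\zeta$.
So the slope is $-1$, and Lemma~\ref{lem:twists} applies to $\Gamma^\zeta$.

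After a further pull-back near the caps, the surface $\Sigma = \partial H_0$ is thus convex for both $\xi$ and $\eta$.
Both dividing sets are isotopic to $\Gamma_{G_0}$, and hence to each other, by isotopies that preserve the meridians $m_e$.
These meridians cut $\Sigma$ into small pairs of pants.

\emph{Step 4: the handlebody.}
The isotopy between the two dividing sets returns the pair of points $\{ 0, \pi \} \subset m_e$ to itself, so it turns this pair through an angle $k_e \pi$ with $k_e \in \Z$.
Cut off the corresponding rotation in $\theta$ to a neighborhood of $m_e$, by a function of $(s, t)$, and pull back $\eta$.
This preserves $\Sigma$.
It also preserves the equality $\eta = \xi$ near $m_e$, because rotation by $\pi$ preserves \eqref{eq:collar}.
The two dividing sets are now isotopic in each pair of pants relative to a neighborhood of its boundary.

Apply Theorem~\ref{thm:convex}~(4) to each pair of pants, with disjoint small supports.
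Then $\eta = \xi$ near $\Sigma$.
The meridian disks bounded by the curves $m_e$ cut $H_0$ into small balls, so by Lemma~\ref{lem:filling} we may assume that $\eta = \xi$ near $H_0$.

\emph{Step 5: the complement.}
Let $\Gamma$ be the dividing set of $\Sigma$.
The isotopy from $\Gamma_{G_0}$ to $\Gamma$ preserves each pair of pants, so it is small.
Moving the disks of Theorem~\ref{thm:cells} along with it, we may assume that each curve $\beta_F = \partial D_F$ meets $\Gamma$ transversely in two points.
It remains to make these curves Legendrian by a small isotopy.
We do this on different parallel copies of $\Sigma$.

The flow of the transverse contact vector field gives coordinates $(x, t)$ near $\Sigma$, with $t \le 0$ on $H_0$.
Let $S_F$ be the union of the pairs of pants that meet $\beta_F$.
It is a small compact surface with standard boundary.
Choose numbers $t_F < 0$ close to zero so that the surfaces $S_F \times t_F$ have disjoint small neighborhoods in $\Int H_0$.
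Since $\beta_F$ meets $\Gamma$, Theorem~\ref{thm:convex}~(3) applies to $\beta_F \times t_F$ in each of these neighborhoods.
We obtain a small diffeomorphism $k$, supported in $\Int H_0$, such that every $k (\beta_F \times t_F)$ is Legendrian with twisting $-1$.

Let $H_1 \subset H_0$ be obtained by pushing $\Sigma$ down to the level $t_F$ in a thin annulus around each $\beta_F$.
Extend $D_F$ by $\beta_F \times [t_F, 0]$ to a smooth disk $D_F'$.
The small disks $k (D_F')$ cut the complement of $k (H_1)$ into small balls, and their boundaries are maximal unknots.
An isotopy near these boundaries makes the disks standard there.
Since $k (H_1) \subset H_0$, the two contact structures agree near $k (H_1)$, and Lemma~\ref{lem:filling} makes them agree everywhere.
\end{proof}

\section{$C^0$-characterization of contact homeomorphisms} \label{sec:proofs}
All remaining statements of section~\ref{sec:intro} follow from the next proposition.

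\begin{pro} \label{pro:approximation}
Let $\varphi \colon M \to M'$ be a homeomorphism, and $Z \subset M$ a closed set of two-dimensional Hausdorff measure zero.
Suppose that every point of $M$ has a neighborhood $O$ such that $\varphi$ respects all pre-Lagrangian tori in $O \setminus Z$.
Then $\varphi$ satisfies condition (4) of Theorem~\ref{thm:main}.
\end{pro}

\begin{proof}
Given $\epsilon$, cover $M$ by open sets $O$ as in the hypothesis, such that $O$ and $\varphi (O)$ lie in Darboux balls and the diameter of $\varphi (O)$ is less than $\inf_O \epsilon$.
Choose a Riemannian metric on $M$ for which every set of diameter at most $3$ lies in a member of the cover.
Any sufficiently large conformal multiple of a complete metric will do.
Let $K_i$ and $N_i$ be given by Theorem~\ref{thm:unknots} for the constant $1/2$.

In a Darboux chart containing $N_i$, the Heisenberg group $\R^3$ acts on itself by contact translations.
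The translations that make $K_i$ meet $Z$ form the image of a subset of $K_i \times Z$ under the smooth map $(x, y) \mapsto y x^{-1}$.
This image has measure zero, because $K_i$ is a smooth curve and $Z$ has zero area.
Hence a small translate $K_i'$ of $K_i$ is a core of $N_i$ that misses $Z$.
Choose a tubular neighborhood $N_i' \subset N_i \setminus Z$ of $K_i'$, and let $\rho_i$ be the number given by Proposition~\ref{pro:knot} for this pair.

By the theorem of Moise and Munkres, there is a diffeomorphism $f \colon M' \to M$ such that $h = f \circ \varphi$ moves all points by less than $1/2$, and the points of $N_i'$ by less than $\rho_i$.
Put $\eta = f_* \xi'$.
If $E \subset M$ has diameter at most $1$, then $h^{-1} (E)$ has diameter at most $2$, so $f^{-1} (E) = \varphi (h^{-1} (E))$ lies in a Darboux ball of $\xi'$.
Thus $E$ lies in a Darboux ball of $\eta$.
Moreover, $h \colon (M, \xi) \to (M, \eta)$ respects all pre-Lagrangian tori in each $N_i'$.
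By Proposition~\ref{pro:knot}, $\eta$ satisfies the hypotheses of Theorem~\ref{thm:unknots}.

Let $g$ be the resulting diffeomorphism, and put $\psi = f^{-1} \circ g$.
Then $\psi_* \xi = \xi'$ and $\psi = \varphi \circ h^{-1} \circ g$.
The points $x$ and $h^{-1} (g (x))$ are at distance less than $1$, so they lie in a common member of the cover.
Therefore $d' (\psi (x), \varphi (x)) < \epsilon (x)$.

It remains to check the coorientation.
Before choosing the cover, fix a copy $U$ of $T^2 \times A$ in one of the sets $O \setminus Z$ of the hypothesis, with $A$ shorter than a half circle.
Let $\iota$ be the inclusion of a torus $T^2 \times a$, and let $U'$ be a neighborhood of it with compact closure in $U$.
If the cover is fine enough, then $\psi^{-1} \circ \varphi = g^{-1} \circ h$ maps $U'$ into $U$, by a map homotopic in $U$ to the inclusion.
Since $\varphi$ respects $\iota$, we have $a \in I_C (\varphi (U'), T^2, (\varphi \circ \iota)^*)$.
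If $\psi$ reversed coorientation, applying the lift of $\psi^{-1}$ would give $- a \in I_C (U, T^2, \iota^*)$.
This contradicts Proposition~\ref{pro:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (4) implies (3), and it implies (1) and (2) by Lemma~\ref{lem:easy}.
By the same lemma, each of (1), (2), and (3) implies the hypothesis of Proposition~\ref{pro:approximation} with $Z = \emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removable}]
By Lemma~\ref{lem:easy}, $\varphi$ respects all pre-Lagrangian tori in $M \setminus Z$, so Proposition~\ref{pro:approximation} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embedding}]
By invariance of domain, the map is a homeomorphism onto an open subset of $M'$.
Apply Theorem~\ref{thm:main} to this homeomorphism with $\epsilon$ constant.
The converse is Lemma~\ref{lem:easy}.
\end{proof}

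\begin{proof}[Proof of Corollary~\ref{cor:global}]
By Theorem~\ref{thm:main}, there are contact diffeomorphisms $\psi_k$ that converge to $\varphi$ uniformly.
Their inverses converge to $\varphi^{-1}$ uniformly on compact sets.
So $\varphi^{-1}$ satisfies (3), and Lemma~\ref{lem:easy} gives the inclusions of shapes in both directions.
\end{proof}

\section{Higher dimensions and symplectic embeddings} \label{sec:higher}
The question in \cite[Section~10]{Mu} is posed in all dimensions, and for symplectic as well as contact manifolds.
We do not know the answer for contact manifolds of dimension at least five, or for symplectic manifolds of dimension at least four.
Our proof depends on Theorems~\ref{thm:ball} and \ref{thm:tori}, and on smoothing homeomorphisms of three-manifolds.

In the symplectic case we can remove the smoothness hypothesis only in a pointwise sense.
For an exact symplectic manifold $(U, d \lambda)$ of dimension $2 n$ and a closed connected $n$-manifold $L$, the shape $I (U, L, \tau)$ is the set of classes $[\jmath^* \lambda]$ of Lagrangian embeddings $\jmath \colon L \to U$ with $\jmath^* = \tau$.
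Preserving shape is defined as in section~\ref{sec:shape}, except that the inclusions are required only up to translation by an element of the image of $\tau$.
By \cite[Theorem~1.1]{Mu}, a smooth shape preserving embedding of a ball in $(\R^{2 n}, \omega_0)$, $n \ge 2$, is symplectic.
The rescaling argument of I.~Ekeland and H.~Hofer \cite{EH} extends this as follows.

\begin{pro}
Let $n \ge 2$, and let $\varphi$ be a continuous injective shape preserving map from a ball in $\R^{2 n}$ to a symplectic manifold $(W, \omega)$ of dimension $2 n$.
Then $d \varphi (x)$ is symplectic at every point $x$ where $\varphi$ is differentiable.
In particular, if $\varphi$ is locally Lipschitz, then $\varphi^* \omega = \omega_0$ almost everywhere.
\end{pro}

\begin{proof}
In Darboux coordinates, let $x = \varphi (x) = 0$ and $\Lambda = d \varphi (0)$.
The maps $z \mapsto \varphi (t z) / t$ preserve shape, and converge to $\Lambda$ uniformly on compact sets as $t \to 0^+$.
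As in Lemma~\ref{lem:easy}, the required inclusion of shapes therefore holds for $\Lambda$ whenever $\overline U$ is compact and $\Lambda (\overline U) \subset V$.

Suppose that $\Lambda$ is singular, and let $U$ be a ball containing a product of $n$ unit circles.
Then $\Lambda (\overline U)$ lies in a hyperplane, so it has a convex neighborhood $V$ that embeds symplectically into $B^2_{1/2} \times \R^{2 n - 2}$.
Taking $\tau = 0$, we find a Lagrangian torus in this cylinder all of whose periods lie in $\pi \Z$.
This is impossible, because by J.-C.~Sikorav's theorem \cite{Si} a closed Lagrangian in $B_r^2 \times \R^{2 n - 2}$ has a period in $(0, \pi r^2]$.
So $\Lambda$ is a smooth shape preserving embedding, and hence it is symplectic.
\end{proof}

\begin{rmk}
There is a simple test case for the full symplectic question.
A contact diffeomorphism of the standard sphere $S^{2 n - 1}$, $n \ge 2$, extends to a homogeneous homeomorphism of $\R^{2 n}$ that preserves the radial Liouville form away from the origin.
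This homeomorphism preserves shape, since a Lagrangian can be moved off the origin by a small Hamiltonian isotopy.
A symplectic analog of Theorem~\ref{thm:main} would make every such map a limit of symplectic diffeomorphisms.
We do not know whether this is true for $n \ge 3$. \qed
\end{rmk}

\end{document}
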